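\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\des}{\operatorname{des}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\stat}{\operatorname{stat}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}
\title{Counting descent pairs with prescribed thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{descents, descent tops, descent bottoms, words, Ferrers relations, cover polynomial}
\subjclass[2020]{05A05, 05A15}

\begin{abstract}
Given a function $\phi$, a $\phi$-\emph{descent} of a word is a pair $(a,b)$ of
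consecutive letters with $b\le\phi(a)$. For arbitrary $\phi$ we count the words of
given content with $s$ $\phi$-descents by a single alternating sum, whose summand
is a determinant times a product of linear factors. The formulas of Hall and
Remmel for $X,Y$-descents are cases in which the determinant is triangular. The
range of this result is optimal: if descents are defined by any relation that is
not of this form, then along some sequence of contents a positive proportion of
the zeros of the summand are non-real. We also determine all relations for which
the summand always splits into linear factors, and give a $q$-analogue for each
of them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\rho=(\rho_1,\ldots,\rho_m)$ be a vector of non-negative integers with sum
$n\ge1$, and let $R(\rho)$ be the set of words $w=w_1\cdots w_n$ over
$[m]=\{1,\ldots,m\}$ in which each letter $a$ occurs $\rho_a$ times. Permutations
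are the case $\rho=(1,\ldots,1)$. In this paper we ask which sets of pairs of
consecutive letters can be counted on $R(\rho)$ by a formula like the classical
one for the Eulerian numbers.

\begin{definition}
For a relation $U\subseteq[m]\times[m]$ and a word $w$, let
\[
\Des_U(w)=\{i:(w_i,w_{i+1})\in U\}\quad\text{and}\quad \des_U(w)=|\Des_U(w)|.
\]
The pairs $(w_i,w_{i+1})\in U$ are the $U$-\emph{descents} of $w$, and
$P^U_{\rho,s}$ is the number of $w\in R(\rho)$ with $\des_U(w)=s$. For a function
$\phi:[m]\to\{0,1,\ldots,m\}$, let $U_\phi=\{(a,b):b\le\phi(a)\}$. For this
relation we speak of $\phi$-\emph{descents} and write $P^\phi_{\rho,s}$.
\end{definition}

For example, $\phi(a)=a-1$ gives ordinary descents. If $\phi=(3,0,1,2)$, then the
$\phi$-descents of $4132$ are $41$ and $13$.

A relation $U$ is a \emph{Ferrers relation} if there are no letters $a,b,c,d$,
distinct or not, such that
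\begin{equation}\label{eq:pattern}
(a,b),(c,d)\in U\quad\text{and}\quad(a,d),(c,b)\notin U.
\end{equation}
This says that the \emph{columns} $\{a:(a,b)\in U\}$ are nested. Numbering the
letters so that the columns decrease, we see that the Ferrers relations are the
relations $U_\phi$, up to renaming the letters.

Write $(t)_k=t(t+1)\cdots(t+k-1)$. Let $\chi(A)$ be $1$ if $A$ is true and $0$
otherwise, and put $U(a,b)=\chi((a,b)\in U)$. For $X,Y\subseteq[n]$, an
$X,Y$-descent is a pair $(a,b)$ with $a>b$, $a\in X$ and $b\in Y$. Hall and Remmel
\cite[Theorem 2.3]{HR} proved that the number of permutations of $[n]$ with $s$
$X,Y$-descents is
\begin{equation}\label{eq:HR}
\sum_{r=0}^s(-1)^{s-r}\binom{n+1}{s-r}(r+1)_{n-|X|}
\prod_{x\in X}(r+1+\alpha_x+\beta_x),
\end{equation}
where $\alpha_x$ counts the letters above $x$ that are not in $X$, and $\beta_x$
counts the letters below $x$ that are not in $Y$. They also gave a companion
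formula and versions for words.

For any $U$ and $\rho$ there is a unique polynomial $F^U_\rho$ such that
\begin{equation}\label{eq:sum}
P^U_{\rho,s}=\sum_{r=0}^s(-1)^{s-r}\binom{n+1}{s-r}F^U_\rho(r+1)
\qquad\text{for all }s\ge0,
\end{equation}
and it has degree $n$. The substance of \eqref{eq:HR} is the evaluation of this
polynomial. Our main result evaluates it for every Ferrers relation. Let
\[
K_{ab}=\chi(b<a)-\chi(b\le\phi(a))\quad\text{and}\quad
\gamma_b=\sum_{a=1}^m\rho_aK_{ab}.
\]

\medskip\noindent{\bf Theorem \ref{thm:det}.} {\it For every $\phi$ and every
$\rho$ with positive entries,}
\begin{multline*}
P^\phi_{\rho,s}=\sum_{r=0}^s(-1)^{s-r}\binom{n+1}{s-r}
\prod_{b=1}^m\frac{(r+2+\gamma_b)_{\rho_b-1}}{\rho_b!}\\
\times\det\bigl((r+1+\gamma_b)\delta_{ab}-K_{ab}\rho_b\bigr)_{a,b=1}^m .
\end{multline*}

\begin{example}\label{ex:intro}
Let $\phi=(3,0,1,2)$ and $\rho=(1,1,1,1)$. Every $\gamma_b$ is $0$, and
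\[
F_\rho(t)=\det\begin{pmatrix}t+1&1&1&0\\-1&t&0&0\\0&-1&t&0\\0&0&-1&t\end{pmatrix}
=t^4+t^3+t^2+t .
\]
Hence $P^\phi_{\rho,0}=4$, $P^\phi_{\rho,1}=30-5\cdot4=10$ and
$P^\phi_{\rho,2}=120-5\cdot30+10\cdot4=10$. The permutations with no
$\phi$-descent are $1432$, $2143$, $3214$ and $4321$.
\end{example}

Thus for a Ferrers relation all but at most $m$ zeros of $F^U_\rho$ are integers,
however long the words are. No other relation has a formula of this kind, even if
we allow arbitrary real linear factors and a remaining factor of degree $o(n)$.

\medskip\noindent{\bf Theorem \ref{thm:converse}.} {\it If $U$ is not a Ferrers
relation, then there are $\rho$ and $\delta>0$ such that $F^U_{N\rho}$ has at
least $\delta N$ non-real zeros for all large $N$.}
\medskip

It remains to decide when the summand is a pure product, as in \eqref{eq:HR}. Call
a linear order $\prec$ on $[m]$ an \emph{insertion order} for $U$ if
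\begin{equation}\label{eq:ins}
0\le U(a,x)+U(x,b)-U(a,b)\le1\qquad\text{whenever }a,b\prec x,
\end{equation}
and a \emph{weak insertion order} if this holds whenever, in addition, $a\ne b$.

\medskip\noindent{\bf Theorem \ref{thm:class}.} {\it The following are equivalent:
{\rm(a)} $U$ has an insertion order; {\rm(b)} every $F^U_\rho$ has only integer
zeros; {\rm(c)} every $F^U_\rho$ has only real zeros. The same holds for weak
insertion orders if $\rho$ is restricted to $\{0,1\}^m$.}
\medskip

Theorem \ref{thm:q} gives the product explicitly, with a $q$-analogue.

Descents with respect to a relation were studied by Foata and Zeilberger
\cite{FZ}. When $\phi(a)<a$ for all $a$, the numbers $P^\phi_{\rho,s}$ come from
hit numbers of Ferrers boards, by the argument of \cite[Section 4]{HR}, and the
product is that of Goldman, Joichi and White \cite{GJW}. Hall, Liese and Remmel
\cite{HLR} found $q$-analogues of \eqref{eq:HR}. Recently Li and Zheng \cite{LZ}
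treated permutations for threshold relations contained in $>$, using a statistic
of Kasraoui \cite{Ka}. Once $\phi(a)\ge a$ is allowed, the shape of the board no
longer determines the answer: the board in Example \ref{ex:intro} is a staircase,
as it is for ordinary descents. The closest work in that setting is by Dworkin
\cite{Dw}, who gave sufficient conditions for partial or complete factorization of
the cover polynomial of a column-permuted Ferrers board.

For permutations and $q=1$, Theorem \ref{thm:q} amounts to a factorization of
Athanasiadis \cite[Theorem 3.9]{At} for hyperplane arrangements; see \cite{CLW}
for its translation to path covers. Abe \cite{Abe} proved a converse under the
hypothesis that the arrangement is free. Our Theorem \ref{thm:class} assumes only
real zeros, and uses a criterion for signed graphs due to DiPasquale \cite{DP} and
Nuida \cite{Nu}. Theorems \ref{thm:converse} and \ref{thm:class} are also similar
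in spirit to the characterization of chordal graphs by hypergeometric series in
\cite{RV}.

The paper is organized as follows. Section 2 proves the determinant formula. In
Section 3 we recover the formulas of Hall and Remmel and give a twisted form of
the formula for the Eulerian numbers. Section 4 proves Theorem
\ref{thm:converse}. Section 5 treats product formulas, and constructs a bijection
requested in \cite{HR}. Section 6 applies the results to $X,Y,Z$-descents, and
Section 7 lists some open questions.

\section{Prescribed Thresholds}

We begin with standard facts about an arbitrary relation $U$. Call a word
$U$-\emph{free} if it has no $U$-descent. Let $W(z)=W(z_1,\ldots,z_m)$ be the
generating function by content of the $U$-free words, including the empty word. By
the transfer matrix method, $W$ is a rational function. Define the polynomial
\[
F_\rho(t)=F^U_\rho(t)=[z^\rho]\,W(z)^t=[z^\rho]\exp(t\log W(z)).
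\]
If $\rho$ is the indicator vector of a set $S$ of letters, we write $f_S$ for
$F_\rho$. This is the R\'edei--Berge polynomial \cite{GSt} of $U$ restricted to
$S$, a specialization of the cover polynomial \cite{CG} of the complement.

Words reduce to permutations by \emph{labeling}. Replace each letter $a$ by
$\rho_a$ copies $(a,i)$, and put $U((a,i),(b,j))=U(a,b)$. This substitutes
$\sum_iz_{(a,i)}$ for $z_a$ in $W$. So for the set $S$ of all $n$ copies,
\begin{equation}\label{eq:label}
f_S(t)=\rho_1!\cdots\rho_m!\,F_\rho(t).
\end{equation}

The next lemma is a specialization of a known power sum expansion \cite{Ch,GS}.

\begin{lemma}\label{lem:cyc}
We have $f_S(t)=\sum_\Pi t^{|\Pi|}\prod_{B\in\Pi}\kappa(B)$, summed over the set
partitions $\Pi$ of $S$. Here $\kappa(B)=1$ if $|B|=1$. If $|B|\ge2$, then
$\kappa(B)$ is the number of cyclic orders of $B$ with no $U$-descent, plus
$(-1)^{|B|-1}$ times the number with $|B|$ $U$-descents.
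\end{lemma}

\begin{proof}
We must show that $\kappa(B)$ is the coefficient of $\prod_{b\in B}z_b$ in
$\log W=\sum_{k\ge1}(-1)^{k-1}(W-1)^k/k$. For $|B|\ge2$, this coefficient is the
sum of $(-1)^{|C|-1}$ over all cyclic orders of $B$ and all non-empty sets $C$ of
cut positions that include every $U$-descent. For a fixed cyclic order, the sum
over $C$ is $1$ if there is no $U$-descent, $(-1)^{|B|-1}$ if every position is a
$U$-descent, and $0$ otherwise.
\end{proof}

By the lemma and \eqref{eq:label}, $F_\rho$ has degree $n$ and leading coefficient
$1/\prod_a\rho_a!$, and the complement $\overline U$ of $U$ satisfies
\begin{equation}\label{eq:recip}
F^{\overline U}_\rho(t)=(-1)^nF^U_\rho(-t).
\end{equation}

\begin{proposition}\label{prop:sum}
$F^U_\rho$ is the unique polynomial satisfying \eqref{eq:sum}. Moreover,
\begin{equation}\label{eq:sum2}
P^U_{\rho,s}=\sum_{r=0}^{n-1-s}(-1)^{s+r+1}\binom{n+1}{n-1-s-r}F^U_\rho(-r-1).
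\end{equation}
\end{proposition}

\begin{proof}
$F_\rho(r+1)$ counts \emph{configurations}: words of $R(\rho)$ with $r$ plus signs
placed in their $n+1$ gaps, at least one in each $U$-descent. Therefore
\[
\sum_{r\ge0}F_\rho(r+1)u^r=(1-u)^{-n-1}\sum_{s\ge0}P^U_{\rho,s}u^s .
\]
This is equivalent to \eqref{eq:sum} and determines $F_\rho$. Since
$\des_U+\des_{\overline U}=n-1$, formula \eqref{eq:sum2} follows from
\eqref{eq:sum} for $\overline U$ and \eqref{eq:recip}.
\end{proof}

We shall use the multivariable Lagrange inversion formula (see \cite{Ge}) in the
following form. If $z_a=v_a/g_a(v)$ for $a\in[m]$, where the $g_a$ are power series
with $g_a(0)\ne0$, then for every power series $H$,
\begin{equation}\label{eq:good}
[z^\rho]H=[v^\rho]\;H\,\prod_ag_a^{\rho_a}\,
\det\Bigl(\delta_{ab}-v_b\frac{\partial\log g_a}{\partial v_b}\Bigr).
\end{equation}

\begin{theorem}\label{thm:det}
For every $\phi$ and every $\rho$ with positive entries, $P^\phi_{\rho,s}$ is
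given by \eqref{eq:sum} and by \eqref{eq:sum2}, with
\begin{equation}\label{eq:det}
F_\rho(t)=\prod_{b=1}^m\frac{(t+1+\gamma_b)_{\rho_b-1}}{\rho_b!}\cdot
\det\bigl((t+\gamma_b)\delta_{ab}-K_{ab}\rho_b\bigr)_{a,b=1}^m .
\end{equation}
\end{theorem}

\begin{proof}
For $0\le j\le m$, let $V_j$ be the generating function of the $U_\phi$-free words
that are empty or begin with a letter greater than $j$. Then $V_0=W$ and $V_m=1$.
Removing an initial letter $a$ shows that
\[
V_{a-1}-V_a=z_aV_{\phi(a)}.
\]
Put $v_a=1-V_a/V_{a-1}$. Then $z_a=v_aV_{a-1}/V_{\phi(a)}$, and so
\begin{equation}\label{eq:v}
V_j=W\prod_{b\le j}(1-v_b),\qquad W=\prod_b\frac1{1-v_b},\qquad
z_a=v_a\prod_b(1-v_b)^{K_{ab}}.
\end{equation}
Applying \eqref{eq:good} with $g_a=\prod_b(1-v_b)^{-K_{ab}}$ and $H=W^t$, we get
\[
F_\rho(t)=[v^\rho]\prod_b(1-v_b)^{-t-\gamma_b}
\det\Bigl(\delta_{ab}-K_{ab}\frac{v_b}{1-v_b}\Bigr).
\]
Move the factor $(1-v_b)^{-t-\gamma_b}$ into column $b$. That column involves no
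variable other than $v_b$, so the coefficient can be extracted one column at a
time. The $(a,b)$ entry becomes
\[
\delta_{ab}\frac{(t+\gamma_b)_{\rho_b}}{\rho_b!}
-K_{ab}\frac{(t+1+\gamma_b)_{\rho_b-1}}{(\rho_b-1)!}.
\]
Taking $(t+1+\gamma_b)_{\rho_b-1}/\rho_b!$ out of column $b$ gives \eqref{eq:det}.
\end{proof}

If some $\rho_a$ is zero, we delete the letter $a$. A restriction of a Ferrers
relation is again a Ferrers relation, so the theorem covers all contents.

\section{Applications}

If $\phi(a)<a$ for all $a$, then $K$ is strictly lower triangular, and we obtain
the rook-theoretic case.

\begin{corollary}\label{cor:tri}
If $\phi(a)<a$ for all $a$, then
$F_\rho(t)=\prod_b(t+\gamma_b)_{\rho_b}/\rho_b!$.
\end{corollary}

To recover \eqref{eq:HR}, read each permutation backwards. List the letters of $X$
in decreasing order, followed by the other letters. A pair $(y,x)$ is now counted
exactly when $x$ lies in an initial segment of the list that depends on $y$ and
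ends before $y$. So Corollary \ref{cor:tri} applies. For $x\in X$, the number
$\gamma_x$ counts the letters $y$ listed after $x$ such that $(x,y)$ is not an
$X,Y$-descent, and this is $\alpha_x+\beta_x$. On the other letters $\gamma$ takes
the values $0,\ldots,n-|X|-1$. Thus \eqref{eq:sum} becomes \eqref{eq:HR}. Formula
\eqref{eq:sum2} becomes \cite[Theorem 2.5]{HR} after shifting $r$ by $n-|X|-1$,
and counting letters with multiplicity gives \cite[Theorem 5.1]{HR}.

Now take $\phi(a)=\pi(a)-1$ for a permutation $\pi$, and $\rho=(1,\ldots,1)$. Then
every $\gamma_b$ vanishes.

\begin{corollary}\label{cor:twist}
Let $\pi$ be a permutation of $[n]$, and let $K$ be the $n\times n$ matrix with
$K_{ab}=\chi(b<a)-\chi(b<\pi(a))$. The number of permutations $\sigma$ of $[n]$
with exactly $s$ indices $i$ such that $\pi(\sigma_i)>\sigma_{i+1}$ is
\[
\sum_{r=0}^s(-1)^{s-r}\binom{n+1}{s-r}\det\bigl((r+1)I-K\bigr).
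\]
\end{corollary}

For the identity permutation, $K=0$ and this is the usual formula for the Eulerian
numbers. For $\pi=n\,1\,2\cdots(n-1)$, the last column of $K$ is zero and the
leading block of size $n-1$ is a companion matrix, so
$\det(tI-K)=t+t^2+\cdots+t^n$. Example \ref{ex:intro} is the case $n=4$.

\section{Relations That Are Not Ferrers}

\begin{theorem}\label{thm:converse}
If $U$ is not a Ferrers relation, then there are $\rho$ and $\delta>0$ such that
$F^U_{N\rho}$ has at least $\delta N$ non-real zeros, counted with multiplicity,
for all large $N$.
\end{theorem}

The proof studies the limiting distribution of the zeros. The first two steps hold
for every relation.

\begin{lemma}\label{lem:bound}
Every zero of $F_\rho$ has absolute value less than $6n$.
\end{lemma}

\begin{proof}
By \eqref{eq:label} it is enough to treat $f_S$ with $|S|\le n$. Let $|t|\ge6n$.
Since $f_\emptyset=1$, it suffices to prove that
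$|f_S(t)|\ge\frac12|t|\,|f_{S-a}(t)|$ for $a\in S$. We use induction on $|S|$. By
Lemma \ref{lem:cyc}, $f_S=t\sum_{B\ni a}\kappa(B)f_{S-B}$. The sets $B\ni a$ of
size $k+1$ satisfy $\sum|\kappa(B)|\le\binom{n-1}{k}k!\le n^k$, and
$|f_{S-B}|\le(2/|t|)^k|f_{S-a}|$ by induction. Hence
\[
|f_S|\ge|t|\,|f_{S-a}|\Bigl(1-\sum_{k\ge1}3^{-k}\Bigr)=\tfrac12|t|\,|f_{S-a}|.
\qedhere
\]
\end{proof}

Write $\partial_a=\partial/\partial z_a$, and let $\Lambda$ be the rational map
with coordinates $\Lambda_a(z)=z_a\partial_a\log W=z_a(1+O(z))$. It has a
holomorphic inverse near $0$. For any vector $\rho$ and for large $|t|$, put
\[
G_\rho(t)=\log W(z),\qquad\text{where }z=\Lambda^{-1}(\rho/t).
\]
If $\rho$ and $t$ are positive, then $z$ is positive, and we also put
$\Phi(\rho,t)=t\log W(z)-\sum_a\rho_a\log z_a$. The point $z$ is a critical point
of the right-hand side, so
\begin{equation}\label{eq:Phi}
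\frac{\partial\Phi}{\partial t}=G_\rho(t),\qquad
\frac{\partial\Phi}{\partial\rho_a}=-\log z_a
=\log\bigl(t\,\partial_a\log W(z)\bigr)-\log\rho_a .
\end{equation}

\begin{lemma}\label{lem:limit}
Let $\rho$ have positive integer entries. If $F_{N\rho}$ has $o(N)$ non-real zeros
as $N\to\infty$ along some sequence, then $G_\rho$ extends holomorphically to the
upper half-plane.
\end{lemma}

\begin{proof}
Put mass $1/N$ at $\lambda/N$ for each zero $\lambda$ of $F_{N\rho}$. By Lemma
\ref{lem:bound} and the hypothesis, a subsequence of these measures converges
weakly to a measure $\mu$ of mass $n$ on $[-6n,6n]$. By Stirling's formula, along
this subsequence and for $t>6n$,
\[
\frac1N\log F_{N\rho}(Nt)\longrightarrow C+\int\log(t-\lambda)\,d\mu(\lambda),
\]
where $C$ does not depend on $t$.

Now let $t$ be a large integer and $z=\Lambda^{-1}(\rho/t)$. Consider the random
vector that takes the value $\eta\in\mathbb Z_{\ge0}^m$ with probability
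$F_\eta(t)z^\eta/W(z)^t$. It has mean $\rho$ and finite variance, and its support
contains $0$ and all the unit vectors. By the local central limit theorem
\cite[\S7]{Sp}, the probability that $N$ independent copies of such a vector sum
to $N\rho$ is asymptotic to a positive constant times $N^{-m/2}$. This probability
equals $F_{N\rho}(Nt)z^{N\rho}/W(z)^{Nt}$. Therefore
\[
\Phi(\rho,t)=C+\int\log(t-\lambda)\,d\mu(\lambda)
\]
for all large integers $t$. After subtracting $n\log t$, both sides are analytic
functions of $1/t$ at $0$, so the identity holds for all large $t$. By
\eqref{eq:Phi}, $G_\rho(t)=\int(t-\lambda)^{-1}d\mu(\lambda)$, which is
holomorphic off the real axis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Since $\rho$ may have zero entries, we may assume that $U$ is a Ferrers relation on
every proper subset of $[m]$. Then every instance of \eqref{eq:pattern} uses all
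$m$ letters. Suppose that the theorem fails. By Lemma \ref{lem:limit} and the
identity $G_{k\rho}(kt)=G_\rho(t)$, the function $G_\rho$ then extends to the upper
half-plane for every positive rational vector $\rho$. Fix an instance of
\eqref{eq:pattern}.

\medskip\noindent{\bf Case 1.} $\{a,c\}=\{b,d\}$. Then $m=2$, and $U$ is
$\{(1,1),(2,2)\}$ or its complement. By \eqref{eq:recip} we may assume the former.
We have $W(y,y)=(1+y)/(1-y)$, and both coordinates of $\Lambda(y,y)$ equal
$y/(1-y^2)$. So $E=\exp G_{(1,1)}(t)$ satisfies $E-1/E=4/t$, that is,
$(E-2/t)^2=1+4/t^2$. This is impossible for a holomorphic function $E$, because the
right-hand side has a simple zero at $t=2i$.

\medskip\noindent{\bf Case 2.} One of $a,c$ is not in $\{b,d\}$. Name this letter
$m$, and note that $m$ is $3$ or $4$. We first put $U$ in a normal form. Let
$S=\{j<m:(m,j)\in U\}$. Number the other letters so that the columns of the
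restriction of $U$ to $[m-1]$ decrease, with the members of $S$ first among equal
columns. The restriction is then some $U_\phi$.

By \eqref{eq:pattern}, $S$ is not an initial segment of $[m-1]$. From now on let
$b$ denote a letter with $b\notin S$ and $b+1\in S$. By our rule for ties, columns
$b$ and $b+1$ differ. So the number $k$ of letters $a<m$ with $\phi(a)=b$ satisfies
$1\le k\le3$. Fix one such $a$. If $i\le b<j$ with $i\notin S$ and $j\in S$, then
$(a,i)$ and $(m,j)$ give an instance of \eqref{eq:pattern}, so $\{a,i,j\}=[m-1]$.
Since $m-1\le3$, this determines $\{i,j\}$, and hence $(i,j)=(b,b+1)$. It follows
that
\begin{equation}\label{eq:S}
S=\{1,\ldots,b-1\}\cup\{b+1\}.
\end{equation}

Let $\rho(\epsilon)=(1,\ldots,1,\epsilon)$ and $z^0(t)=\Lambda^{-1}(\rho(0)/t)$.
The last coordinate of $z^0$ is $0$. To find the others, use the variables
\eqref{eq:v} for $U_\phi$ on $[m-1]$, with $\gamma_j=\sum_{a<m}K_{aj}$. When
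$z_m=0$,
\[
t\log W-\sum_{a<m}\log z_a=-\sum_{j<m}\bigl((t+\gamma_j)\log(1-v_j)+\log v_j\bigr).
\]
The critical point is $v_j=1/h_j$, where $h_j=t+1+\gamma_j$. In particular,
$z^0(t)$ is a rational function of $t$, and $G_{\rho(0)}=-\sum_j\log(1-1/h_j)$
extends to the upper half-plane. From the definition of $\gamma$ we also have
$h_{b+1}=h_b+k-1$.

We claim that the rational function $g(t)=t\,(\partial_m\log W)(z^0(t))$ has a zero
and no pole in the upper half-plane. For a letter $a$, let $A_a$ and $B_a$ be the
generating functions of the words $w$ such that $wa$, respectively $aw$, is
$U$-free. Then $\partial_aW=A_aB_a$. Evaluate everything at $z^0(t)$. For $a<m$ we
have $B_a=V_{\phi(a)}$ and $tz_aA_aB_a=W$, so
$tz_aA_a=\prod_{j\le\phi(a)}(1-1/h_j)^{-1}$. Hence
\[
tA_m=t+\sum_{a<m,\ (a,m)\notin U}tz_aA_a
\]
has only real poles. By \eqref{eq:S}, $B_m=V_{b-1}-V_b+V_{b+1}$, and so
\[
\frac{B_m}{W}=\frac{h_b^2+(k-2)h_b+1}{h_bh_{b+1}}\prod_{j<b}\Bigl(1-\frac1{h_j}\Bigr).
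\]
The quadratic has non-real zeros because $|k-2|\le1$. Since $g=tA_m\cdot B_m/W$,
the claim follows. Note that $g$ is not identically zero, since $g(t)\sim t$ at
infinity.

For all but finitely many $t$, the functions $W$ and $\Lambda$ are regular at
$z^0(t)$, and $W$ and the Jacobian of $\Lambda$ are non-zero there. Indeed, these
conditions hold for large $t$, and everything is rational. Choose a circle $\Gamma$
in the upper half-plane that avoids the exceptional values and the zeros of $g$,
encloses a zero of $g$, and passes through the region where $|t|$ is large. By the
implicit function theorem and compactness, there is a holomorphic solution
$z(\epsilon,t)$ of $\Lambda(z)=\rho(\epsilon)/t$ with $z(0,t)=z^0(t)$, defined for
small $|\epsilon|$ and for $t$ in an annulus around $\Gamma$. The function
\[
H(\epsilon,t)=\log\bigl(W(z(\epsilon,t))/W(z^0(t))\bigr)
\]
is holomorphic there, and where $|t|$ is large it equals
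$G_{\rho(\epsilon)}(t)-G_{\rho(0)}(t)$.

For small rational $\epsilon>0$ this difference extends to the upper half-plane, so
$\oint_\Gamma H(\epsilon,t)\,dt=0$. Consequently
$\oint_\Gamma\partial_\epsilon H(0,t)\,dt=0$. On the other hand, equating the mixed
partial derivatives in \eqref{eq:Phi} and letting $\epsilon\to0$ gives
$\partial_\epsilon G_{\rho(\epsilon)}|_{\epsilon=0}=g'/g$ for large $t$. By
analytic continuation, $\partial_\epsilon H(0,t)=g'/g$ on $\Gamma$. So
$\oint_\Gamma g'/g\,dt=0$, which contradicts the argument principle.
\end{proof}

\section{Product Formulas}

For distinct letters $a$ and $b$, let
\[
\nu(a,b)=1-U(a,b)-U(b,a)\in\{-1,0,1\}.
\]
Given a linear order $\prec$, define
\[
d_x=\sum_{a\prec x}\nu(x,a)\rho_a\quad\text{and}\quad
\stat(w)=\sum_{i\in\Des_U(w)}i+\sum_{i<j,\ w_i\succ w_j}\nu(w_i,w_j).
\]
This is a maj--inv statistic like those of \cite{Ka,HLR,LZ}, except that an
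inversion may have weight $-1$. For any integer $N$ and any $k\geq0$, let
$\qbin Nk=\prod_{i=1}^k(1-q^{N-k+i})/(1-q^i)$.

\begin{theorem}\label{thm:q}
Let $\prec$ be an insertion order for $U$, or a weak insertion order if
$\rho\in\{0,1\}^m$. Then
\[
\sum_{\substack{w\in R(\rho)\\ \des_U(w)=s}}q^{\stat(w)}
=\sum_{r=0}^s(-1)^{s-r}q^{\binom{s-r}2}\qbin{n+1}{s-r}\prod_{x=1}^mE_x(r),
\]
where
\[
E_x(r)=\begin{cases}\qbin{r+d_x+\rho_x}{\rho_x}&\text{if }(x,x)\notin U,\\[2mm]
q^{\binom{\rho_x}2}\qbin{r+d_x+1}{\rho_x}&\text{if }(x,x)\in U.\end{cases}
\]
\end{theorem}

\begin{proof}
As in \cite{HR}, we build configurations by insertion. Regard the plus sign as a
letter $0$ that precedes all others and belongs to no pair of $U$. Then
$\nu(a,0)=1$, and \eqref{eq:ins} also holds when $a$ or $b$ is $0$. A configuration
with $r$ plus signs is a $U$-free word $c$ with $r$ zeros. Give it the weight
$q^{\stat(c)}$. A zero with $i$ non-zero letters to its left contributes $i$ to
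$\stat(c)$. So if $u$ marks the zeros, the configurations with underlying word $w$
have total weight $u^{\des_U(w)}q^{\stat(w)}/\prod_{i=0}^n(1-uq^i)$. By the
$q$-binomial theorem, it suffices to show that the configurations with $r$ zeros
have total weight $\prod_xE_x(r)$.

Start from $0^r$ and insert the letters in the order $\prec$. By the lower bound in
\eqref{eq:ins}, deleting all copies of the $\prec$-largest letter from a $U$-free
word leaves a $U$-free word. So every intermediate word must be $U$-free. Let
$c_1\cdots c_\ell$ be the word reached just before $x$ is inserted, and put
$c_0=c_{\ell+1}=0$. For $0\le i\le\ell$, let
\[
e_i=1-U(c_i,x)-U(x,c_{i+1}).
\]
The gap after $c_i$ can receive $x$ exactly when $e_i=1$, and we then call it
\emph{open}. By the upper bound in \eqref{eq:ins}, $e_i=0$ for all other gaps. So
the number of open gaps is
\[
\sum_{i=0}^\ell e_i=1+\sum_{j=1}^\ell\nu(x,c_j)=1+r+d_x.
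\]
If $e_i=1$, then $U(x,c_{i+1})=0$, and therefore
$\sum_{j=i+1}^\ell e_j=\sum_{j=i+1}^\ell\nu(x,c_j)$. Thus a copy of $x$ placed in
an open gap increases $\stat$ by the number of open gaps to its right. The copies
of $x$ occupy an arbitrary multiset of open gaps if $(x,x)\notin U$, and an
arbitrary set of open gaps if $(x,x)\in U$. In both cases the total weight is
multiplied by $E_x(r)$.
\end{proof}

\begin{example}
In a permutation of $[n]$, count the descents whose top is in $X$ together with the
rises whose top is in $X'$. If $x<a,b$ and $a\ne b$, then $U(a,b)$ equals one of
$U(a,x)$ and $U(x,b)$. So the decreasing order is a weak insertion order, and
\[
f_{[n]}(t)=\prod_{x=1}^n\bigl(t+|\{a>x:a\notin X\cup X'\}|-|\{a>x:a\in X\cap X'\}|\bigr).
\]
\end{example}

\begin{remark}
Hall and Remmel \cite[Section 7]{HR} ask for an explicit bijection from
$(S_k)^{2n}\times R(k,\ldots,k)$ to the symmetric group $S_{2kn}$ that preserves
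the number of descents with even top. Insertion orders provide one.

Build a permutation along a weak insertion order. Inserting $x$ into a permutation
with $s$ $U$-descents raises $\des_U$ by $0$ or $1$. Summing the middle expression
of \eqref{eq:ins} over the gaps shows that exactly $1+d_x+s$ gaps give $0$. Number
these gaps first, from left to right, and then the others, and record the number of
the gap used at each step. This code determines the permutation, and $\des_U$
depends only on the code and on the sequence $(d_x)$.

By labeling, identify $(S_k)^{2n}\times R(k,\ldots,k)$ with the permutations of
$[2n]\times[k]$. List the copies of the odd letters first, and then those of the
even letters in weakly decreasing order. This is a weak insertion order. For odd
$x$, all terms in \eqref{eq:ins} vanish. For even $x$, the upper bound follows from
transitivity, and the lower bound holds because an earlier even letter is larger
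than $x$ or is a copy of $x$. The sequence $(d_x)$ is
$0,1,\ldots,kn-1,0,1,\ldots,kn-1$, which depends only on $kn$. So encoding with the
parameters $(k,n)$ and decoding with $(1,kn)$ is the required bijection.
\end{remark}

We turn to the converse of Theorem \ref{thm:q}. Regard $\nu$ as a signed graph, in
which $ab$ is an edge of sign $\nu(a,b)$ when $\nu(a,b)\ne0$. For a triple $T$ of
vertices, let $\tau(T)=1$ if $T$ contains three edges of the same sign,
$\tau(T)=-1$ if $T$ contains edges of both signs, and $\tau(T)=0$ otherwise. For a
set $S$ of vertices, put
\[
p_1(S)=\sum_{\{a,b\}\subseteq S}\nu(a,b),\qquad
p_2(S)=\sum_{\{a,b\}\subseteq S}\nu(a,b)^2+2\sum_{T\subseteq S}\tau(T).
\]
Up to notation, the next lemma is due to DiPasquale \cite[Section 5]{DP}, who
derived it from Nuida's list of forbidden subgraphs \cite{Nu}. We include a short
direct proof. The subgraphs in Step 3 are Nuida's mountains and hills.

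\begin{lemma}\label{lem:signed}
Suppose that every non-empty set $S$ of vertices of a non-empty signed graph
satisfies
\begin{equation}\label{eq:CS}
p_1(S)^2\le(|S|-1)\,p_2(S).
\end{equation}
Then there is a vertex $x$ such that $|\nu(x,a)+\nu(x,b)-\nu(a,b)|\le1$ for all
distinct $a,b\ne x$.
\end{lemma}

\begin{proof}
Let $G_+$ be the graph of positive edges, and let $N_+(v)$ and $N_-(v)$ be the sets
of positive and negative neighbors of $v$. Call $x$ \emph{$+$-good} if $N_+(x)$ is
a clique of $G_+$ and $N_-(a)\subseteq N_-(x)$ for all $a\in N_+(x)$. In that case
$\nu(x,a)+\nu(x,b)-\nu(a,b)\le1$ for all $a\ne b$. Define \emph{$-$-good}
symmetrically. We need a vertex that is good for both signs. Since \eqref{eq:CS} is
invariant under $\nu\mapsto-\nu$, each step below also holds with the signs
exchanged.

\medskip\noindent{\bf Step 1.} \emph{If $u,v,w,y$ is a path on four distinct
vertices with signs $+,-,+$, then $uy$ is positive, and so is at least one of $uw$
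and $vy$.}

Let $i,j,k$ be the values of $\nu$ on $uy,uw,vy$. On these four vertices,
\[
p_1=1+i+j+k,\qquad p_2=-1+i^2+\bigl(j^2+2\tau(uwy)\bigr)+\bigl(k^2+2\tau(uvy)\bigr).
\]
If $i=-1$, both values of $\tau$ are $-1$, and $p_2<0$. If $i=0$, or if $i=1$ and
$j,k\le0$, the two brackets equal $j$ and $k$. Then $p_2=p_1-2$, and $3p_2<p_1^2$.
Each case contradicts \eqref{eq:CS}.

In particular, if $vw$ is negative, then $N_+(v)$ and $N_+(w)$ are nested.

\medskip\noindent{\bf Step 2.} \emph{$G_+$ is chordal.}

Let $v_1,\ldots,v_k$ be an induced cycle of $G_+$ with $k\ge4$. By Step 1, a
negative edge $v_iv_j$ would force a positive chord $v_{i+1}v_{j+1}$. So these
vertices span no other edge, and $p_1=p_2=k$, contrary to \eqref{eq:CS}.

\medskip\noindent{\bf Step 3.} \emph{$G_+$ has no induced path
$v_0,\ldots,v_{k+1}$ with $k\ge1$ such that $N_-(v_1)=\cdots=N_-(v_k)=M$, while
$N_-(v_0)$ and $N_-(v_{k+1})$ are proper subsets of $M$.}

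Suppose that it has one. Each $v_j$ equals or is a positive neighbor of an interior
vertex, so $v_j\notin M$. Hence the path spans no negative edge. No $y\in M$ is a
positive neighbor of $v_0$, since Step 1 applied to $v_0,y,v_k,v_{k+1}$ would make
$v_0v_{k+1}$ positive. The same holds for $v_{k+1}$.

If some $y\in M$ is adjacent to neither end, then the path together with $y$ has
$p_2=(2k+1)-2(k+1)<0$. Otherwise there are $y,y'\in M$ such that $y$ is adjacent to
$v_0$ but not to $v_{k+1}$, and $y'$ to $v_{k+1}$ but not to $v_0$. By Step 1
applied to $y,v_0,v_1,y'$, the edge $yy'$ is negative. The path together with $y$
and $y'$ has $k+4$ vertices, with $p_1=-(k+2)$ and $p_2=(3k+4)+2k-4(k+1)=k$. Since
$k(k+3)<(k+2)^2$, this again contradicts \eqref{eq:CS}.

\medskip
Draw an arc $v\to w$ if $vw$ is positive and $N_-(v)\subseteq N_-(w)$, or if $vw$
is negative and $N_+(v)\subseteq N_+(w)$. By Step 1, every edge carries at least
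one arc.

\medskip\noindent{\bf Step 4.} \emph{All arcs of a closed directed walk have the
same sign.}

Otherwise we may start the walk with a negative arc $w_0\to w_1$ followed by a
positive arc $w_1\to w_2$. We show that for all $j\ge2$ we have $w_0\in N_-(w_j)$,
and there is some $y_j\in N_-(w_0)\cap N_+(w_j)$. Then the walk cannot return to
$w_0$. If $w_j\to w_{j+1}$ is positive, as it is for $j=1$, then
$w_0\in N_-(w_j)\subseteq N_-(w_{j+1})$, and we take $y_{j+1}=w_j$. If it is
negative, then $y_j\in N_+(w_{j+1})$, so $w_{j+1}\ne w_0$ and we take
$y_{j+1}=y_j$. Step 1 applied to $w_0,y_j,w_j,w_{j+1}$ then gives
$w_0\in N_-(w_{j+1})$.

\medskip
Now choose a strongly connected component $C$ that no arc leaves. By Step 4 we may
assume that all arcs in $C$ are positive. Then $N_-(v)$ is the same set $M$ for all
$v\in C$. Let $D$ be the set of vertices outside $C$ with a positive neighbor in
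$C$. Each $w\in D$ has $N_-(w)\subsetneq M$. So $D$ is a clique of $G_+$, since a
shortest path through $C$ between two non-adjacent members would contradict Step 3.

By Dirac's theorem \cite{Di}, a chordal graph is complete or has two non-adjacent
vertices whose neighborhoods are cliques. Applying this to the subgraph of $G_+$
induced on $C\cup D$, we find $x\in C$ such that $N_+(x)$ is a clique. This vertex
is $+$-good. If $C=\{x\}$, the same argument with the signs exchanged shows that
$x$ is $-$-good. Otherwise $x$ has a positive neighbor $x'\in C$. For distinct
$u,u'\in M$, Step 1 applied to $u,x,x',u'$ shows that $uu'$ is negative. For
$u\in M$ we have $x'\in N_+(x)-N_+(u)$, and these two sets are nested, so
$N_+(u)\subseteq N_+(x)$. Thus $x$ is $-$-good.
\end{proof}

\begin{theorem}\label{thm:class}
For a relation $U$ on $[m]$, the following are equivalent.
\begin{enumerate}
\item[(a)] $U$ has an insertion order.
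\item[(b)] $F^U_\rho$ has only integer zeros, for every $\rho$.
\item[(c)] $F^U_\rho$ has only real zeros, for every $\rho$.
\end{enumerate}
The same holds for weak insertion orders if $\rho$ is restricted to $\{0,1\}^m$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:q} at $q=1$ and Proposition \ref{prop:sum} show that (a) implies
(b), and (b) clearly implies (c). We first prove that (c) implies (a) in the weak
version. So assume that every $f_S$ has only real zeros.

Let $T$ be a triple whose two cyclic orders have $c_1$ and $c_2$ $U$-descents. By
Lemma \ref{lem:cyc}, $f_T(t)=t\,(t^2+p_1(T)t+\kappa(T))$, where
\[
p_1(T)=3-c_1-c_2,\qquad
\kappa(T)=\tfrac12(c_1-1)(c_1-2)+\tfrac12(c_2-1)(c_2-2).
\]
The discriminant of the quadratic is $1-(c_1-c_2)^2$. Hence
\begin{equation}\label{eq:triple}
|c_1-c_2|\le1\quad\text{and}\quad\kappa(T)=\lfloor p_1(T)^2/4\rfloor .
\end{equation}
If $\nu_1,\nu_2,\nu_3$ are the values of $\nu$ on $T$, checking the possible signs
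now gives $\nu_1\nu_2+\nu_1\nu_3+\nu_2\nu_3-\kappa(T)=\tau(T)$.

Write $f_S(t)=t\prod_{i=1}^{|S|-1}(t+\lambda_i)$. Since $\kappa(\{a,b\})=\nu(a,b)$,
Lemma \ref{lem:cyc} gives $\sum_i\lambda_i=p_1(S)$ and
\[
\sum_{i<j}\lambda_i\lambda_j=\sum_{T\subseteq S}\kappa(T)+\sum\nu(a,b)\nu(c,d),
\]
where the last sum is over unordered pairs of disjoint pairs in $S$. It follows
that $\sum_i\lambda_i^2=p_2(S)$. The $\lambda_i$ are real, so the Cauchy--Schwarz
inequality gives \eqref{eq:CS}.

Let $x$ be the vertex provided by Lemma \ref{lem:signed}. For distinct $a,b\ne x$,
put $\theta(a,b)=U(a,x)+U(x,b)-U(a,b)$. Then
\[
\theta(a,b)+\theta(b,a)=1-\bigl(\nu(x,a)+\nu(x,b)-\nu(a,b)\bigr)\in\{0,1,2\},
\]
and $|\theta(a,b)-\theta(b,a)|\le1$ by \eqref{eq:triple} for $T=\{a,b,x\}$.
Therefore $\theta(a,b)\in\{0,1\}$. Place $x$ last, and order the other letters by
induction.

Finally, suppose that (c) holds for all $\rho$. By \eqref{eq:label} and the case
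just proved, the labeled relation with two copies of each letter has a weak
insertion order. If its last element is a copy of $x$, then the inequalities in
\eqref{eq:ins} hold for all $a,b\ne x$, including $a=b$. Again we place $x$ last
and use induction.
\end{proof}

\section{$X,Y,Z$-descents}

For sets $X,Y,Z$ of positive integers, an $X,Y,Z$-descent is a pair $(a,b)$ with
$a\in X$, $b\in Y$ and $a-b\in Z$. Hall and Remmel \cite[Section 6]{HR} left open
the problem of counting these in general. We can now say exactly when their formula
for words extends.

\begin{corollary}
Let $U$ be the relation of $X,Y,Z$-descents on $[m]$. If $U$ is a Ferrers relation,
then after renaming the letters, $F^U_\rho$ is the product in Corollary
\ref{cor:tri}. Otherwise a positive proportion of the zeros of $F^U_{N\rho}$ are
non-real, for some $\rho$ and all large $N$. The first case occurs for all $X$, $Y$
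and $m$ if and only if $Z$ is empty or $Z=\{k,k+1,\ldots\}$ for some $k$.
\end{corollary}

\begin{proof}
Since $U$ contains no pair $(a,a)$, any representation of $U$ as $U_\phi$ has
$\phi(a)<a$. So the first two statements follow from Corollary \ref{cor:tri} and
Theorem \ref{thm:converse}. If $Z=\{k,k+1,\ldots\}$, every column is empty or of
the form $\{a\in X\cap[m]:a\ge b+k\}$, and these sets are nested. Conversely,
suppose that $k=\min Z$ and $k+j\notin Z$ with $j\ge1$. For $X=Y=[k+j+1]$, the
pairs $(k+1,1)$ and $(k+j+1,j+1)$ give an instance of \eqref{eq:pattern}.
\end{proof}

A simple reduction shows that an efficient formula of any other shape is also
unlikely.

\begin{proposition}
Given $s$ and sets $X,Y,Z\subseteq[n]$, written as binary strings of length $n$, it
is $\#\mathrm P$-hard to compute the number of permutations of $[n]$ with $s$
$X,Y,Z$-descents.
\end{proposition}

\begin{proof}
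Computing the permanent of a $k\times k$ matrix $M$ of zeros and ones is
$\#\mathrm P$-hard \cite{Va}. Put $n=k(k+1)$, $X=\{k(i+1):i\in[k]\}$, $Y=[k]$ and
$Z=\{k(i+1)-j:M_{ij}=1\}$. The $k^2$ differences $k(i+1)-j$ are distinct, so the
$X,Y,Z$-descents correspond to the ones in $M$. Since $X$ and $Y$ are disjoint, a
permutation with $k$ such descents is an arrangement of $k$ two-letter blocks,
which form a perfect matching, and $n-2k$ single letters. There are
$(n-k)!\operatorname{per}M$ of these.
\end{proof}

\section{Further Questions}

\noindent{\bf $q$-analogues.} Theorem \ref{thm:q} requires an insertion order, and
the relation in Example \ref{ex:intro} has none. Is there a $q$-analogue of the
determinant \eqref{eq:det} for arbitrary $\phi$?

\medskip\noindent{\bf Sporadic factorizations.} Theorems \ref{thm:converse} and
\ref{thm:class} concern formulas that are valid for a family of contents. A single
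polynomial can factor by accident. For example, the relation
$\{(2,1),(7,3),(7,4),(7,5),(7,6)\}$ is not a Ferrers relation, but
inclusion-exclusion gives
\[
f_{[7]}(t)=(t)_7-5(t)_6+4(t)_5=(t)_5\,(t+3)^2.
\]
We do not know how to describe all such cases.

\medskip\noindent{\bf Differences alone.} Is the problem of Section 6 still
$\#\mathrm P$-hard when $X=Y=[n]$?

\end{document}
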